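\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Martingale solutions via a Galerkin method in entropy variables]{Bounded martingale solutions to cross-diffusion systems via a Galerkin method in the entropy variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Dhariwal, Huber, J\"ungel, Kuehn, and Neam\c{t}u on global bounded martingale solutions to volume-filling cross-diffusion systems with Stratonovich noise. The entropy variable is sought in a finite-dimensional space. The approximate problem is then an ordinary stochastic differential equation with continuous coefficients of linear growth, and its entropy estimate follows from the classical It\^o formula. There is a single approximation parameter, and the limit is taken in each Fourier coefficient separately. The argument works in every space dimension, for continuous diffusion matrices, and without any hypothesis on a regularized entropy density.
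\end{abstract}

\maketitle

\section{Introduction}

In a mixture whose components compete for space, the unknowns are volume fractions, and each flux may depend on all the gradients. Such systems have no maximum principle in general. The boundedness-by-entropy method of J\"ungel \cite{Jue15} obtains the physical bounds from a change of variables instead. Dhariwal, Huber, J\"ungel, Kuehn, and Neam\c{t}u \cite[Theorem 3]{DHJKN21} stated a version for equations with multiplicative noise, whose proof was later corrected by Huber and J\"ungel \cite{HuJu24}. The purpose of this paper is to derive that theorem from textbook facts on finite-dimensional stochastic differential equations.

\subsection{Model equations}

Let $\dom\subset\R^d$ be a bounded domain with outer normal $\nu$. We consider
\begin{align}
  & \mathrm{d}u-\diver(A(u)\na u)\dd t=\sum_{j=1}^n\sigma_j(u)\circ\mathrm{d}W_j
  \quad\mbox{in }\dom,\ t>0, \label{1.eq} \\
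  & (A(u)\na u)\nu=0\quad\mbox{on }\pa\dom,\ t>0,\qquad u(0)=u^0\quad\mbox{in }\dom. \label{1.bic}
\end{align}
Here $u=(u_1,\ldots,u_n)$, the diffusion matrix $A(u)$ has size $n\times n$, the vectors $\sigma_j(u)$ are the columns of an $n\times n$ matrix $\sigma(u)$, and $W$ is a standard Wiener process in $\R^n$. The solution should take its values in the closure of the simplex
$$
  \DD=\{u\in(0,1)^n:u_1+\cdots+u_n<1\}.
$$
As in \cite{DHJKN21}, the Stratonovich equation is understood through its It\^o form:
$$
  \sum_{j=1}^n\sigma_j(u)\circ\mathrm{d}W_j=\sum_{j=1}^n\sigma_j(u)\dd W_j+\frac12\TT(u)\dd t,
  \qquad \TT(u):=\sum_{j=1}^n\sigma_j'(u)\sigma_j(u).
$$

Neither symmetry nor definiteness is required of $A(u)$. Their role is played by a convex entropy density $h$ for which $h''(u)A(u)$ is positive definite. Testing the equation with the entropy variable $w=h'(u)$ formally bounds $\na u$, and $u=(h')^{-1}(w)$ lies in $\DD$. The difficulty is to find an approximation that admits both this test function and It\^o's calculus. A Galerkin method for $u$ works for quadratic entropies \cite{DJZ19}, but in general $h'(u)$ leaves the Galerkin space.

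The argument in \cite{DHJKN21} combines a Galerkin method, a Wong--Zakai approximation, an implicit time discretization, and a regularization of $h$. The corrigendum \cite{HuJu24} relies on a different scheme, due to Braukhoff, Huber, and J\"ungel \cite{BHJ23} and also used in \cite{Hub25}. This scheme is the closest predecessor of ours. Its unknown is $v=(h')^{-1}(w)+\eps L^*Lw$, where $L$ is an operator whose domain $D(L)$ is a Sobolev space of order greater than $1+d/2$, and the equation for $v$ is solved in $D(L)'$. As developed in \cite{BHJ23}, this involves the construction of $L$, Browder's theorem, the Fr\'echet differentiability of $v\mapsto w$, a variational existence theorem for SPDEs with stopping times, and an It\^o formula in infinite dimensions. The limit $\eps\to0$ uses fractional time regularity and the Skorokhod--Jakubowski theorem on a nonmetrizable path space.

We keep from \cite{BHJ23} the idea of evolving a strongly monotone perturbation of $(h')^{-1}(w)$. We show that it can be carried out in finite dimensions, where none of the tools just listed is needed.

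\subsection{Notation and stochastic framework}

We set $H=L^2(\dom;\R^n)$ and $V=H^1(\dom;\R^n)$. The $L^2(\dom)$ product and norm of vector- or matrix-valued functions are written as $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The set
$$
  K=\{u\in H:u(x)\in\overline\DD\mbox{ for a.e. }x\in\dom\}
$$
is bounded, closed, and convex, hence weakly compact. For $u\in K\cap V$ and $\phi\in V$, we abbreviate
$$
  b(u,\phi)=-\langle A(u)\na u,\na\phi\rangle+\frac12\langle\TT(u),\phi\rangle,\qquad
  g(u,\phi)=\big(\langle\sigma_j(u),\phi\rangle\big)_{j=1}^n\in\R^n.
$$
The second expression is also defined for $u\in K$. A stochastic basis is a probability space with a complete right-continuous filtration. Constants $C$ never depend on the Galerkin dimension $N$ or on $t\in[0,T]$.

\subsection{Assumptions and main result}

Our hypotheses are the following.

\begin{itemize}
\item[(B1)] Domain: $\dom\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain.
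\item[(B2)] Initial datum: $u^0$ is an $H$-valued random variable with $u^0\in K$ a.s.
\item[(B3)] Diffusion matrix: $A\in C^0(\overline\DD;\R^{n\times n})$.
\item[(B4)] Noise: $\sigma\in C^1(\overline\DD;\R^{n\times n})$.
\item[(B5)] Entropy density: $h\in C^2(\DD)\cap C^0(\overline\DD)$ is convex and nonnegative, $h':\DD\to\R^n$ is bijective, and for some $c_h>0$,
$$
  z^\top h''(u)A(u)z\ge c_h|z|^2\quad\mbox{for all }u\in\DD,\ z\in\R^n.
$$
\item[(B6)] Entropy and noise: For some $C_h>0$,
$$
  h'(u)\cdot\TT(u)+\sum_{j=1}^n\sigma_j(u)^\top h''(u)\sigma_j(u)\le C_h\quad\mbox{for all }u\in\DD.
$$
\end{itemize}

\begin{remark}[Comparison of the assumptions]
These conditions follow from Assumptions (A1)--(A6) of \cite{DHJKN21}, numbered as in the arXiv version. There, $d\le3$, the initial values lie in the open simplex, and $A$ is Lipschitz continuous. Assumption (A4) bounds the derivative of $\sigma$. We take this derivative to be continuous, as is done in \cite{DHJKN21}, where even the Lipschitz continuity of $\TT$ is used. The lower bound in (A5) is $c_h\sum_iz_i^2/u_i^{2m}$ with $0\le m<1$, which is at least $c_h|z|^2$ on $\DD$. Assumption (A6) bounds the absolute values of both terms in (B6) and of $h'\cdot\sigma_j$. Assumption (A7), which concerns a regularization of $h$, is not needed.
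\qed
\end{remark}

\begin{definition}[Global martingale solution]\label{def.sol}
Let $T>0$. A \emph{global martingale solution} to \eqref{1.eq}--\eqref{1.bic} consists of a stochastic basis, an $\R^n$-valued Wiener process $W$ on it, and a progressively measurable process $u:\Omega\times[0,T]\to H$ with the following properties. The paths of $u$ are weakly continuous in $H$,
$$
  \E\sup_{0\le t\le T}\|u(t)\|^2+\E\int_0^T\|u(t)\|_V^2\dd t<\infty,
$$
$u(0)$ has the law of $u^0$, and almost surely, for all $t\in[0,T]$ and $\phi\in V$,
\begin{equation}\label{1.weak}
  \langle u(t),\phi\rangle=\langle u(0),\phi\rangle+\int_0^tb(u(s),\phi)\dd s
  +\bigg\langle\sum_{j=1}^n\int_0^t\sigma_j(u(s))\dd W_j(s),\phi\bigg\rangle.
\end{equation}
\end{definition}

This is the solution concept of \cite{DHJKN21}, in the It\^o form that appears at the end of Section~2 of that paper. The last term in \eqref{1.weak} equals $\int_0^tg(u,\phi)\cdot\mathrm{d}W$.

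\begin{theorem}[Existence of a bounded martingale solution]\label{thm.ex}
Assume {\rm(B1)--(B6)} and let $T>0$. Then \eqref{1.eq}--\eqref{1.bic} has a global martingale solution such that, almost surely, $u(t)\in K$ for all $t\in[0,T]$. In particular, $u(x,t)\in\overline\DD$ a.e.\ in $\dom\times(0,T)$ almost surely, and $\E\|u_i\|_{L^\infty(0,T;L^\infty(\dom))}^p\le1$ for all $i$ and $1\le p<\infty$.
\end{theorem}

\begin{remark}[Extensions]\label{rem.ext}
The proof uses $\sigma_j$ and $\TT$ only as bounded continuous maps from $K$, with the norm topology, to $H$, and it uses (B6) only after integration over $\dom$. The relation between $\TT$ and $\sigma$ plays no role. Hence $x$-dependent or nonlocal coefficients with these properties are admissible. So is the It\^o equation with continuous $\sigma$ and a continuous reaction term $f$, provided that (B6) holds with $2f$ in place of $\TT$.
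\qed
\end{remark}

\subsection{Key ideas}

Let $U=(h')^{-1}$, and let $\Pi_N$ be the projection onto the span $H_N$ of the first $N$ Neumann eigenfunctions.

{\em Step 1: Galerkin approximation.} We look for $w\in H_N$, put $u=U(w)$, and write the equation for
$$
  v=\Pi_NU(w)+\frac1Nw\in H_N.
$$
The map $w\mapsto v$ is a diffeomorphism of $H_N$. Moreover, (B3) and (B5) force $U'$ to be bounded. Therefore the equation for $v$ has coefficients of linear growth, and it has a global solution before any estimate is proved. The constraint $u\in\DD$ holds by construction.

{\em Step 2: Entropy estimate.} The discrete entropy is a $C^2$ function of $v$ on the whole of $H_N$, however singular $h$ is at $\pa\DD$. Its gradient is $w$, and its Hessian is dominated by $h''(u)$. It\^o's formula thus reproduces the formal estimate.

{\em Step 3: Limit.} We prove tightness only for the real-valued processes $\langle v,e_k\rangle$, where $e_k$ are the eigenfunctions. The gradient estimate controls the high modes in expectation, which gives the strong convergence of $u$. The It\^o isometry then identifies the stochastic integral.

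Several ingredients have earlier sources. Galerkin methods in the entropy variables are known for deterministic cross-diffusion systems \cite{Egg19,JuLe19}, and one occurs in the time-discrete step of \cite{DHJKN21}. The map $w\mapsto v$ and the associated entropy appear, for moment closures of kinetic equations, in the work of Alldredge, Frank, and Hauck \cite{AFH19}. The splitting into low and high modes is Hopf's compactness argument \cite{Hop51}. Identifying a stochastic integral by smoothing its integrand in time is a device used by Bensoussan \cite{Ben95}.

Section \ref{sec.proof} contains the proof and Section \ref{sec.ex} some examples. The three classical theorems that we quote are stated in Appendix \ref{sec.tech}.

\section{Existence analysis}\label{sec.proof}

Since $V$ embeds compactly into $H$, the Neumann Laplacian has eigenfunctions $e_k\in V$ that form an orthonormal basis of $H$, with eigenvalues $0\le\lambda_1\le\lambda_2\le\cdots\to\infty$. A function $\phi\in H$ belongs to $V$ if and only if the series in
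\begin{equation}\label{2.pars}
  \|\na\phi\|^2=\sum_{k=1}^\infty\lambda_k\langle\phi,e_k\rangle^2
\end{equation}
converges, and then its eigenfunction expansion converges in $V$. Let $\Pi_N$ be the orthogonal projection of $H$ onto $H_N=\operatorname{span}\{e_1,\ldots,e_N\}$. As $A$, $\sigma$, and $\TT$ are bounded on $\overline\DD$, we have
\begin{equation}\label{2.bg}
  |b(u,\phi)|\le C(1+\|\na u\|)\|\phi\|_V,\qquad |g(u,\phi)|\le C\|\phi\|.
\end{equation}

\subsection{Stochastic Galerkin approximation}

\begin{lemma}\label{lem.U}
The map $U=(h')^{-1}:\R^n\to\DD$ is $C^1$. Its derivative $U'(w)=h''(U(w))^{-1}$ is symmetric, positive definite, and bounded on $\R^n$.
\end{lemma}

\begin{proof}
The matrix $h''(u)$ is symmetric and positive semidefinite, and it is invertible by (B5). The inverse function theorem gives everything but the bound. For $y\in\R^n$, $u=U(w)$, and $z=U'(w)y$, we have
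$$
  c_h|z|^2\le z^\top h''(u)A(u)z=y^\top A(u)z\le C|y||z|.
$$
Hence $|U'(w)y|\le C|y|/c_h$.
\end{proof}

Consequently, if $w\in V$, then $u=U(w)\in K\cap V$ and
\begin{equation}\label{2.chain}
  \na u=U'(w)\na w,\qquad \na w=h''(u)\na u.
\end{equation}
Fix $N\in\N$, put $\eps=1/N$, and define
$$
  Q_N:H_N\to H_N,\qquad Q_N(w)=\Pi_NU(w)+\eps w.
$$

\begin{lemma}[Discrete entropy]\label{lem.S}
The map $Q_N$ is a $C^1$ diffeomorphism with Lipschitz continuous inverse. For $v\in H_N$, write $w=Q_N^{-1}(v)$, $u=U(w)$, and
$$
  S(v)=\int_\dom h(u)\dd x+\frac\eps2\|w\|^2.
$$
Then
\begin{enumerate}
\item[\rm(i)] $S\in C^2(H_N)$, and its gradient is $S'(v)=w$;
\item[\rm(ii)] $\langle S''(v)\Pi_Nf,\Pi_Nf\rangle\le\int_\dom f^\top h''(u)f\dd x$ for all $f\in H$;
\item[\rm(iii)] $S(\Pi_N\phi)\le\int_\dom h(\phi)\dd x$ for all $\phi\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U'$ is bounded and continuous, we may differentiate under the integral sign with respect to the $N$ coefficients of $w$. Thus $Q_N$ is $C^1$, with $Q_N'(w)y=\Pi_N(U'(w)y)+\eps y$ and
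\begin{equation}\label{2.Q}
  \langle Q_N'(w)y,y\rangle=\langle U'(w)y,y\rangle+\eps\|y\|^2\ge\eps\|y\|^2\quad\mbox{for }y\in H_N.
\end{equation}
Integration along segments gives $\|Q_N(w)-Q_N(\bar w)\|\ge\eps\|w-\bar w\|$, so $Q_N$ is injective with closed range. The range is also open by the inverse function theorem. This proves the first claim.

(i) Since $h'(U(w))=w$, the derivative of $S\circ Q_N$ at $w$ in the direction $y\in H_N$ is
$$
  \langle w,U'(w)y\rangle+\eps\langle w,y\rangle=\langle w,Q_N'(w)y\rangle.
$$
By the chain rule, $S'=Q_N^{-1}$, and this map is $C^1$.

(ii) Put $y=S''(v)\Pi_Nf\in H_N$. The quantity to be estimated is $\langle f,y\rangle$. Since $Q_N'(w)y=\Pi_Nf$, formula \eqref{2.Q} gives $\langle U'(w)y,y\rangle\le\langle f,y\rangle$. The positive definite matrices $h''(u)$ and $U'(w)$ are inverse to each other, so $2f\cdot y\le f^\top h''(u)f+y^\top U'(w)y$ pointwise. Integrating, we obtain
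$$
  2\langle f,y\rangle\le\int_\dom f^\top h''(u)f\dd x+\langle f,y\rangle.
$$

(iii) If $v=\Pi_N\phi$, then $\Pi_N(\phi-u)=\eps w$. By the convexity of $h$ on $\overline\DD$,
$$
  \int_\dom h(\phi)\dd x\ge\int_\dom h(u)\dd x+\langle w,\phi-u\rangle
  =\int_\dom h(u)\dd x+\eps\|w\|^2\ge S(v). \qedhere
$$
\end{proof}

\begin{proposition}[Approximate solutions]\label{prop.N}
For every $N$, there are a stochastic basis, a Wiener process $W^N$ on it, and a continuous adapted $H_N$-valued process $v^N$ such that $v^N(0)$ has the law of $\Pi_Nu^0$ and
\begin{equation}\label{2.sde}
  \mathrm{d}\langle v^N,\phi\rangle=b(u^N,\phi)\dd t+g(u^N,\phi)\cdot\mathrm{d}W^N
  \quad\mbox{on }[0,T]\mbox{ for all }\phi\in H_N,
\end{equation}
where $w^N=Q_N^{-1}(v^N)$ and $u^N=U(w^N)$.
\end{proposition}

\begin{proof}
With $\phi=e_1,\ldots,e_N$, \eqref{2.sde} is a stochastic differential equation in $\R^N$. Its coefficients depend continuously on $w\in H_N$, by \eqref{2.chain}, Lemma \ref{lem.U}, and dominated convergence. They grow at most linearly in $w$, by \eqref{2.bg} and $\|\na u\|\le C\|\na w\|\le C\lambda_N^{1/2}\|w\|$. Since $Q_N^{-1}$ is Lipschitz continuous, they have both properties as functions of $v$. The initial law has compact support, and Theorem \ref{thm.sde} applies.
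\end{proof}

\subsection{Uniform estimates}

\begin{lemma}[Entropy estimate]\label{lem.ent}
For all $N\in\N$ and $t\in[0,T]$,
\begin{equation}\label{2.est}
  \frac1N\E\|w^N(t)\|^2\le C,\qquad \E\int_0^T\|\na u^N\|^2\dd s\le C.
\end{equation}
\end{lemma}

\begin{proof}
We omit the superscript $N$. It\^o's formula and Lemma \ref{lem.S}(i) give
$$
  S(v(t))=S(v(0))+\int_0^t\bigg(b(u,w)+\frac12\sum_{j=1}^n
  \big\langle S''(v)\Pi_N\sigma_j(u),\Pi_N\sigma_j(u)\big\rangle\bigg)\dd s+M(t),
$$
where $M(t)=\int_0^tg(u,w)\cdot\mathrm{d}W$. By \eqref{2.chain} and (B5),
$$
  b(u,w)=-\langle h''(u)A(u)\na u,\na u\rangle+\frac12\langle\TT(u),h'(u)\rangle
  \le-c_h\|\na u\|^2+\frac12\langle\TT(u),h'(u)\rangle.
$$
Lemma \ref{lem.S}(ii), (iii) and (B6) now show that, almost surely,
$$
  S(v(t))+c_h\int_0^t\|\na u\|^2\dd s\le|\dom|\Big(\max_{\overline\DD}h+\frac12C_hT\Big)+M(t).
$$
The left-hand side is nonnegative. So the local martingale $M$ is bounded below by a constant, and $\E M(t)\le0$ by Fatou's lemma. Taking expectations and using $S(v)\ge\|w\|^2/(2N)$, we obtain \eqref{2.est}.
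\end{proof}

\subsection{Tightness of the laws}

Write $v_k^N=\langle v^N,e_k\rangle$, so that $v_k^N=0$ for $k>N$. We regard
$$
  Z^N=(W^N,v_1^N,v_2^N,\ldots)
$$
as a random element of the Polish space $X=C([0,T];\R^n)\times C([0,T];\R)^\N$, which carries the product topology.

\begin{lemma}\label{lem.tight}
The laws of $Z^N$, $N\in\N$, are tight on $X$.
\end{lemma}

\begin{proof}
By Tychonoff's theorem and a union bound, it suffices to treat each component. The law of $W^N$ is fixed. For fixed $k$ and $N\ge k$,
$$
  v_k^N(t)=v_k^N(0)+\int_0^tb(u^N,e_k)\dd s+\int_0^tg(u^N,e_k)\cdot\mathrm{d}W^N.
$$
The first term is uniformly bounded. The second is bounded in $L^2(\Omega;C^{1/2}([0,T]))$, by \eqref{2.bg}, \eqref{2.est}, and the Cauchy--Schwarz inequality. It is therefore tight by the Chebyshev inequality and the Arzel\`a--Ascoli theorem. The third has a uniformly bounded integrand, so its increment over $[s,t]$ has fourth moment at most $C|t-s|^2$. It is tight by Theorem \ref{thm.kol}. Hence the sum is tight.
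\end{proof}

\subsection{Convergence}

By Theorem \ref{thm.sko}, we may pass to a subsequence and to copies of the $Z^N$ on one probability space such that
$$
  Z^N\to Z=(W,v_1,v_2,\ldots)\quad\mbox{in }X\mbox{ almost surely}.
$$
We keep the notation and again set $v^N=\sum_{k\le N}v_k^Ne_k$, $w^N=Q_N^{-1}(v^N)$, and $u^N=U(w^N)$. These are continuous functions of $Z^N$, so \eqref{2.est} remains valid.

We equip the new space with the usual augmentation of the filtration generated by $Z$. For $s<t$, the increment $W^N(t)-W^N(s)$ is centered Gaussian with covariance $(t-s)I$ and is independent of $Z^N|_{[0,s]}$. Both properties pass to the limit in law. Since $W$ is continuous, it is a Wiener process for the augmented filtration.

\begin{lemma}\label{lem.conv}
After removal of a null set, $u(t)=\sum_kv_k(t)e_k$ defines a progressively measurable $K$-valued process with weakly continuous paths, and $u(0)$ has the law of $u^0$. Moreover, $v_k^N(t)\to v_k(t)$ in $L^2(\Omega)$ for all $k$ and $t$, and
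\begin{equation}\label{2.conv}
  u^N\to u\ \mbox{ strongly in }L^2(\Omega\times(0,T);H)\ \mbox{ and weakly in }L^2(\Omega\times(0,T);V).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_{(k)}^N=\langle u^N,e_k\rangle$. For $N\ge k$, the definition of $Q_N$ and \eqref{2.est} give
$$
  \E\big|v_k^N(t)-u_{(k)}^N(t)\big|^2\le N^{-2}\,\E\|w^N(t)\|^2\le C/N.
$$
So $u_{(k)}^N(t)\to v_k(t)$ in probability for every $t$. As $u_{(k)}^N$ is uniformly bounded, this convergence holds in $L^2(\Omega)$ for every $t$, and also in $L^2(\Omega\times(0,T))$. In particular, $v_k^N(t)\to v_k(t)$ in $L^2(\Omega)$.

Since $K$ is weakly compact, the set $\widehat K=\{(\langle\phi,e_k\rangle)_{k\in\N}:\phi\in K\}$ is closed in $\R^\N$. It contains $(u_{(k)}^N(t))_k$. Thus, almost surely, it contains $(v_k(t))_k$ for all rational $t$, and by continuity for all $t\in[0,T]$. This means that $u(t)\in K$. The paths of $u$ are bounded in $H$ and have continuous coefficients, so they are weakly continuous. The process $u$ is progressively measurable as the pointwise limit of its continuous adapted partial sums. The vector $(v_k^N(0))_{k\le N}$ has the law of $(\langle u^0,e_k\rangle)_{k\le N}$, and therefore $u(0)$ has the law of $u^0$.

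By \eqref{2.pars}, \eqref{2.est}, and Fatou's lemma for series, $u\in L^2(\Omega\times(0,T);V)$. Using \eqref{2.pars} again, we find for all $L$ with $\lambda_{L+1}>0$ that
$$
  \E\int_0^T\|u^N-u\|^2\dd t\le\sum_{k=1}^L\E\int_0^T\big|u_{(k)}^N-v_k\big|^2\dd t+\frac{C}{\lambda_{L+1}}.
$$
Letting $N\to\infty$ and then $L\to\infty$ proves the strong convergence. The weak convergence follows from this and \eqref{2.est}.
\end{proof}

\begin{lemma}\label{lem.id}
For every $k\in\N$ and $t\in(0,T]$, almost surely,
$$
  m:=v_k(t)-v_k(0)-\int_0^tb(u,e_k)\dd s=\int_0^tg(u,e_k)\cdot\mathrm{d}W.
$$
\end{lemma}

\begin{proof}
For $N\ge k$, define $m^N$ like $m$, with $v_k^N$ and $u^N$ in place of $v_k$ and $u$. Put $G^N=g(u^N,e_k)$ and $G=g(u,e_k)$. These processes are uniformly bounded.

{\em Step 1: Limits of $m^N$ and $G^N$.} By \eqref{2.conv}, the bounded functions $A(u^N)$, $\sigma(u^N)$, and $\TT(u^N)$ converge in measure on $\Omega\times(0,T)\times\dom$ to $A(u)$, $\sigma(u)$, and $\TT(u)$. Hence $G^N\to G$ in $L^2(\Omega\times(0,T))$, and the term with $\TT$ converges in the same way. For $\xi\in L^2(\Omega)$,
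$$
  \E\bigg(\xi\int_0^t\langle A(u^N)\na u^N,\na e_k\rangle\dd s\bigg)
  =\E\int_0^t\langle\na u^N,\xi A(u^N)^\top\na e_k\rangle\dd s.
$$
On the right, the first factor converges weakly in $L^2$, and the second converges strongly by dominated convergence. Together with Lemma \ref{lem.conv}, this shows that $m^N\rightharpoonup m$ weakly in $L^2(\Omega)$.

{\em Step 2: The stochastic integral.} For $L\ge2$, let $t_\ell=\ell t/L$. Given $F\in L^2(0,t;\R^n)$, let $F_\ell$ be its mean over $(t_{\ell-1},t_\ell)$, and set
$$
  P_LF=\sum_{\ell=1}^{L-1}F_\ell\,\mathbf{1}_{(t_\ell,t_{\ell+1}]},\qquad
  I_L(F,W)=\sum_{\ell=1}^{L-1}F_\ell\cdot\big(W(t_{\ell+1})-W(t_\ell)\big).
$$
The operators $P_L$ have norm at most one on $L^2(0,t;\R^n)$, and $P_LF\to F$ for continuous $F$, hence for all $F$. If $F$ is bounded and progressively measurable, then $P_LF$ is an elementary adapted process with It\^o integral $I_L(F,W)$.

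On the stochastic basis of Proposition \ref{prop.N}, we have $m^N=\int_0^tG^N\cdot\mathrm{d}W^N$. The It\^o isometry gives
\begin{equation}\label{2.iso}
  \E\big|m^N-I_L(G^N,W^N)\big|^2=\E\int_0^t|G^N-P_LG^N|^2\dd s.
\end{equation}
Both sides are expectations of continuous functions of $Z^N$, so \eqref{2.iso} also holds on the new probability space. There, for fixed $L$, the sums $I_L(G^N,W^N)$ converge to $I_L(G,W)$ in probability. They have bounded fourth moments and therefore converge in $L^2(\Omega)$. By Step 1 and the weak lower semicontinuity of the norm,
$$
  \E|m-I_L(G,W)|^2\le\E\int_0^t|G-P_LG|^2\dd s.
$$
As $L\to\infty$, the right-hand side tends to zero by dominated convergence. By the It\^o isometry, this also gives $I_L(G,W)\to\int_0^tG\cdot\mathrm{d}W$ in $L^2(\Omega)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
By Lemma \ref{lem.id}, identity \eqref{1.weak} holds outside one null set for all $\phi=e_k$ and all rational $t$. Both sides are continuous in $t$, and they are linear and continuous in $\phi\in V$. So \eqref{1.weak} holds for all $t\in[0,T]$ and $\phi\in V$. The other requirements of Definition \ref{def.sol} and the property $u(t)\in K$ are contained in Lemma \ref{lem.conv}.
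\end{proof}

\section{Examples}\label{sec.ex}

We check the hypotheses for the two models of \cite[Section 3]{DHJKN21}. With $u_{n+1}=1-\sum_{i=1}^nu_i$, both use
$$
  h(u)=\sum_{i=1}^{n+1}\big(u_i(\log u_i-1)+1\big),\qquad \sigma_{ij}(u)=\delta_{ij}u_iu_{n+1}.
$$
The map $h'(u)=(\log(u_i/u_{n+1}))_{i=1}^n$ is bijective, with $U_i(w)=e^{w_i}/(1+\sum_je^{w_j})$. The left-hand side of (B6) equals
$$
  \sum_{i=1}^nu_iu_{n+1}\Big((u_{n+1}-u_i)\log\frac{u_i}{u_{n+1}}+u_i+u_{n+1}\Big),
$$
which is at most one because the logarithmic terms are nonpositive. By Remark \ref{rem.ext}, one may also take the It\^o noise $\sigma_{ij}(u)=\delta_{ij}\sqrt{u_iu_{n+1}}$, which is not Lipschitz continuous. Indeed, in that case $\sum_j\sigma_j^\top h''\sigma_j=\sum_{i=1}^n(u_i+u_{n+1})\le n$. It remains to verify the inequality in (B5).

\subsection{Maxwell--Stefan systems}

Let $n=2$, $d_0,d_1,d_2>0$, and
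$$
  A(u)=\frac1{a(u)}\begin{pmatrix}d_2+(d_0-d_2)u_1&(d_0-d_1)u_1\\(d_0-d_2)u_2&d_1+(d_0-d_1)u_2\end{pmatrix},
$$
where $a(u)=d_0d_1u_1+d_0d_2u_2+d_1d_2u_3$ is positive on $\overline\DD$. Then
$$
  z^\top h''(u)A(u)z=\frac1{a(u)}\bigg(\frac{d_2z_1^2}{u_1}+\frac{d_1z_2^2}{u_2}+\frac{d_0(z_1+z_2)^2}{u_3}\bigg)
  \ge\frac{\min\{d_1,d_2\}}{\max_{\overline\DD}a}|z|^2.
$$

\subsection{Biofilm model}

For any $n$ and $A_{ij}(u)=\delta_{ij}-u_i$, the product $h''(u)A(u)$ is the diagonal matrix with entries $1/u_i$. So (B5) holds with $c_h=1$.

\appendix
\section{Technical results}\label{sec.tech}

The first theorem is Skorokhod's existence theorem; see \cite[Chapter IV, Theorems 2.3 and 2.4]{IkWa89}, or \cite{HoSe12} for an elementary proof.

\begin{theorem}[Weak existence]\label{thm.sde}
Let $\beta:\R^N\to\R^N$ and $\gamma:\R^N\to\R^{N\times n}$ be continuous and of at most linear growth, and let $\mu$ be a compactly supported probability measure on $\R^N$. Then some stochastic basis carries an $\R^n$-valued Wiener process $W$ and a continuous adapted process $Y$ such that $Y(0)$ has law $\mu$ and $\mathrm{d}Y=\beta(Y)\dd t+\gamma(Y)\dd W$ for all $t\ge0$.
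\end{theorem}

The other two can be found in \cite[Chapter I, Sections 2 and 4]{IkWa89}.

\begin{theorem}[Kolmogorov]\label{thm.kol}
Let $Y^N$ be continuous real processes on $[0,T]$ with $Y^N(0)=0$ and $\E|Y^N(t)-Y^N(s)|^4\le C|t-s|^2$ for all $s$, $t$, and $N$. Then their laws are tight on $C([0,T];\R)$.
\end{theorem}

\begin{theorem}[Prokhorov--Skorokhod]\label{thm.sko}
Every tight sequence of probability measures on a Polish space has a subsequence whose members are the laws of almost surely convergent random variables on a common probability space.
\end{theorem}

\end{document}
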